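\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainI}{Main Theorem I: General Form}
\newtheorem*{mainII}{Main Theorem II: Precise Form}
\newtheorem*{mainIII}{Main Theorem III: The Symmetric Case}
\newtheorem*{mainIV}{Main Theorem IV: Integral Forms and Deformations}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{defA}{Definition A}
\newtheorem*{defB}{Definition B}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb K}
\newcommand{\kx}{\KK^*}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
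\newcommand{\la}{\lambda}
\newcommand{\lab}{\boldsymbol\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\eb}{\ol e}
\DeclareMathOperator{\Fract}{Fract}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title{The classification of quantum nilpotent algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum nilpotent algebras (CGL extensions) of every length are classified over every field, with no symmetry or torsion assumptions, up to isomorphisms that preserve the defining chain of subalgebras. The invariants are a word, a triangular integer matrix and a matrix of commutation scalars. Such a triple comes from an algebra exactly when it satisfies an explicit system of monomial equations and integer inequalities, and the algebra is then unique and is given by a recursion. For the symmetric algebras, on which Goodearl and Yakimov constructed quantum cluster structures, the invariants reduce to a word and a partially defined Cartan matrix with parameters. It follows that the principal parts of their exchange matrices are those of Kac--Moody Schubert cells. Every quantum nilpotent algebra is shown to have an integral form. We also determine which of them are torus-equivariant deformations of enveloping algebras of nilpotent Lie algebras: all torsionfree ones are, and an algebra of length four is not.
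\end{abstract}

\maketitle

\section{Introduction}

\subsection{The classification problem and a general form of the main theorem}
Quantum nilpotent algebras, also called CGL extensions, are iterated Ore extensions with a torus action. Their axioms abstract the properties of quantum matrices and quantum Schubert cell algebras, and they have strong consequences. These algebras have finitely many torus invariant prime ideals \cite{GLe}, admit Cauchon's deleting derivations \cite{Ca}, have unique factorization of homogeneous normal elements \cite{LLR,GY1}, and are catenary \cite{GLa}. Goodearl and Yakimov proved that the symmetric ones are quantum cluster algebras, under mild conditions on the scalars \cite{GY2}.

What has been missing is a description of the algebras to which this theory applies. In \cite[\S1.2]{GY2} it is noted that they had been classified only in very low dimensions, and it is left open whether each of them deforms the enveloping algebra of a nilpotent Lie algebra. A further question \cite[Remark 8.8(b)]{GY2} asks for the families of symmetric CGL extensions whose parameters cannot be removed by cocycle twists.

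The closest earlier results concern the Poisson analogs in characteristic zero. Lu and Matviichuk \cite{LM} classified the \emph{symmetric} Poisson CGL extensions, using deformation methods from the work of Matviichuk, Pym and Schedler on $q$-symmetric algebras \cite{MPS}. They also found Cartan integers in these Poisson structures and expressed the exchange matrices through them. Mi \cite{Mi} quantized the symmetric integral Poisson CGL extensions and proved a uniqueness theorem for his quantizations. For an arbitrary Poisson CGL extension, the analogs of the vectors $m_k$ below and of the equations (C) appear in \cite{Mi} and in the work of Liu, Lu and Mi \cite{LLM}. These papers do not determine which vectors occur in the nonsymmetric case, or whether they determine the algebra.

We solve the classification problem for quantum nilpotent algebras in general.

\begin{mainI}
Over any field, a CGL extension is determined up to rescaling of its generators by finitely many integers and scalars. The systems of integers and scalars that occur are the solutions of an explicit set of equations and inequalities.
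\end{mainI}

The proof is ring theoretic. It uses no specialization, deformation theory or Lie theory. We stress that a CGL extension comes with its chain of subalgebras. One abstract algebra may carry several such chains, and we do not decide here when that happens.

\subsection{Quantum nilpotent algebras}
Let $\KK$ be a field containing a nonzero element that is not a root of unity. Consider an iterated Ore extension of $\KK$-algebras
\[
R=\KK[x_1][x_2;\sigma_2,\delta_2]\cdots[x_N;\sigma_N,\delta_N],
\]
and let $R_k$ be the subalgebra generated by $x_1,\dots,x_k$. Thus $x_ku=\sigma_k(u)x_k+\delta_k(u)$ for $u\in R_{k-1}$.

\begin{defA}[\cite{LLR}]
$R$ is a \emph{CGL extension} of length $N$ if a $\KK$-torus $\HH$ acts rationally on $R$ by automorphisms so that, for every $k$:
\begin{enumerate}
\item[(i)] $x_k$ is an $\HH$-eigenvector;
\item[(ii)] $\delta_k$ is locally nilpotent;
\item[(iii)] some $h_k\in\HH$ acts as $\sigma_k$ on $R_{k-1}$, and its eigenvalue $\la_k$ on $x_k$ is not a root of unity.
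\end{enumerate}
\end{defA}

Write $\sigma_k(x_j)=\la_{kj}x_j$ for $j<k$, and put $\la_{kk}=1$, $\la_{jk}=\la_{kj}^{-1}$. Any such multiplicatively skew-symmetric matrix $\lab=(\la_{kj})$ defines an alternating bicharacter $\Om$ on $\ZZ^N$ by $\Om(e_k,e_j)=\la_{kj}$.

Following \cite[Definition 3.12]{GY2}, $R$ is \emph{symmetric} if two more conditions hold for a suitable $\HH$. First, $\delta_k(x_j)$ lies in the subalgebra generated by $x_{j+1},\dots,x_{k-1}$ for all $j<k$. Second, for every $j$ some $h_j^*\in\HH$ acts on $x_k$ by $\la_{jk}$ for all $k>j$, and on $x_j$ by a scalar that is not a root of unity.

\subsection{Admissible data and a precise statement}
A \emph{coloring} of $[1,N]$ is a function $\eta$ on $[1,N]$, taken up to renaming of its values. We also view it as the word $\eta(1)\cdots\eta(N)$. Let $p(k)$ and $s(k)$ be the previous and the next index with the color of $k$, or $-\infty$ and $+\infty$ if there is none. Put
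\[
J=\{k\in[1,N]\mid p(k)\neq-\infty\}.
\]
The coordinates of $f\in\ZZ^N$ are written $f(j)$, and $\ZZ^n\subseteq\ZZ^N$ is the span of $e_1,\dots,e_n$.

\begin{defB}
A \emph{datum} of length $N$ consists of a coloring $\eta$, vectors $m_k\in\ZZ^{k-1}$ with $m_k(p(k))=-1$ for $k\in J$, and a multiplicatively skew-symmetric matrix $\lab\in M_N(\kx)$. Put $\theta_k=m_k-e_k$. If $k,p(k)\in J$, put $\nu_k=1+m_k(p^2(k))$. For $i\le k$ in $J$ of the same color, put
\[
\nu_{ik}=\nu_{s(i)}\nu_{s^2(i)}\cdots\nu_k,\qquad \nu_{kk}=1.
\]
The datum is \emph{admissible} if it satisfies the following two conditions.

\smallskip
\noindent\textbf{Condition (C).} For each $k\in J$ there is $\la_k\in\kx$, not a root of unity, with
\[
\Om(f,\theta_k)=\la_k^{\,f(k)-f(p(k))},\qquad\forall f\in\ZZ^N.
\]

\noindent\textbf{Condition (P).} For all $j<l\le k$ with $l\in J$ and $\eta(j)\ne\eta(l)=\eta(k)$,
\[
\sum_{l\le i\le k,\ \eta(i)=\eta(k)}\nu_{ik}\,m_i(j)\ \ge\ 0.
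\]
\end{defB}

Condition (C) is easy to solve. The $\theta_k$, $k\in J$, and the $e_i$, $i\notin J$, form a basis of $\ZZ^N$. Hence, for fixed $\eta$ and $(m_k)$, the solutions $\lab$ correspond to pairs consisting of an arbitrary multiplicatively skew-symmetric matrix $(\la_{ij})_{i,j\notin J}$ and non-roots of unity $(\la_k)_{k\in J}$ with
\begin{equation}\label{Cprime}
\la_l^{\,m_k(l)-m_k(p(l))}=\la_k^{\,\theta_l(p(k))},\qquad\forall\, l<k\text{ in }J.
\end{equation}
Indeed, \eqref{Cprime} says that $\Om(\theta_k,\theta_l)\Om(\theta_l,\theta_k)=1$. Its case $l=p(k)$ shows that $\nu_{ik}$ is the unique integer with
\begin{equation}\label{nu}
\la_k=\la_i^{\nu_{ik}}.
\end{equation}

In Section \ref{sec-datum} we attach a datum to each CGL extension. Its coloring is the one that governs the prime elements $y_k$ of \cite{GY1}. The derivation $\delta_k$ is given by a fraction $d_k$ with a simple pole along $y_{p(k)}$. The polar part of $d_k$ is a monomial, and $m_k$ is its exponent.

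\begin{mainII}
{\rm(a)} The datum of every CGL extension is admissible.

{\rm(b)} Every admissible datum is the datum of a CGL extension.

{\rm(c)} For CGL extensions $R$, $R'$ of length $N$, the following are equivalent:
\begin{enumerate}
\item[(i)] $R$ and $R'$ have the same datum;
\item[(ii)] there is an isomorphism $R\to R'$ sending each $x_k$ to a scalar multiple of $x'_k$;
\item[(iii)] there is an isomorphism $R\to R'$ sending each $R_k$ onto $R'_k$.
\end{enumerate}
\end{mainII}

\subsection{Symmetric algebras and deformations}
Below, subwords need not be consecutive, and twists are by $2$-cocycles on the character group of the maximal torus of Theorem \ref{GY}(c).

\begin{mainIII}
A CGL extension is symmetric if and only if $m_k(j)=0$ for all $k\in J$ and $j<p(k)$. Up to rescaling and twist, the symmetric CGL extensions correspond bijectively to the following collections:
\begin{enumerate}
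\item[(i)] a word $\eta$;
\item[(ii)] an integer $c_{ba}\le0$ for all letters $a\neq b$ such that $aba$ is a subword;
\item[(iii)] a non-root of unity $q_a\in\kx$ for each repeated letter $a$, such that $q_a^{c_{ab}}=q_b^{c_{ba}}$ whenever both integers are defined.
\end{enumerate}
The correspondence is given by $\la_k=q_{\eta(k)}$ and $m_k=-e_{p(k)}-\sum_{p(k)<j<k}c_{\eta(j)\eta(k)}\,e_j$.
\end{mainIII}

This is the quantum counterpart of \cite{LM}, over any field. It shows how close the axioms of \cite{GY2} are to Lie theory (Corollary \ref{Lie}), and it answers the question on parameters (Remark \ref{parameters}).

For a datum, let $\Gamma$ be the quotient of $\Lambda^2\ZZ^N$ by the elements $e_j\wedge\theta_k$ with $k\in J$ and $j\ne k,p(k)$. By (C), $\Om$ induces a homomorphism $\phi:\Gamma\to\kx$.

\begin{mainIV}
Let $R$ be a CGL extension.

{\rm(a)} After rescaling the generators, the defining relations of $R$ have coefficients in the subring of $\KK$ generated by the $\la_{kj}^{\pm1}$.

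{\rm(b)} $R$ is an equivariant deformation of the enveloping algebra of a nilpotent Lie algebra, in the sense of Definition {\rm\ref{def-def}}, if and only if $\phi$ is trivial on the torsion subgroup of $\Gamma$. This holds whenever the $\la_{kj}$ generate a torsionfree group. If $\operatorname{char}\KK\ne2$, it fails for a symmetric CGL extension of length $4$.
\end{mainIV}

\subsection{Strategy of the proof}
We find all ways to adjoin one more generator to a given CGL extension.

\begin{step}
Embed $R$ in a quantum torus so that $x_k=t_k+d_k$, and show that the polar part of $d_k$ is a monomial satisfying {\rm(C)}.
\end{step}

The problem is then to decide which monomials are the polar parts of fractions $d$ that define locally nilpotent skew derivations.

\begin{step}
Attach a $\ZZ$-grading to each such $d$, and restrict the extreme degrees of a second such fraction in this grading.
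\end{step}

The restriction is Lemma \ref{key}. It implies at once that $d$ is determined by its polar part.

\begin{step}
Prove by induction on the length that a monomial is a polar part if and only if it satisfies {\rm(P)}.
\end{step}

There are two natural ways to carry a fraction from $R_{n-1}$ to $R_n$, and either may introduce new poles. Step 2 shows that they cannot both fail. In Lie theory this role is played by the Serre relations.

\subsection{Organization of the paper and notation}
Sections \ref{sec-datum}, \ref{sec-lnd} and \ref{sec-main} carry out the three steps, and the last of them proves Main Theorem II. Sections \ref{sec-sym} and \ref{sec-def} prove Main Theorems III and IV, and can be read in either order.

We write $u\sim u'$ if $u\in\kx u'$. \emph{Homogeneous} elements are $\HH$-eigenvectors. A \emph{prime element} is a nonzero normal element that generates a completely prime ideal. We put $\eb_k=e_k+e_{p(k)}+e_{p^2(k)}+\cdots$ and $\eb_{-\infty}=0$. An index $j$ is \emph{terminal in} $[1,n]$ if $j\le n<s(j)$.

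\section{The datum of a CGL extension}\label{sec-datum}
In this section we define the datum of a CGL extension $R$, verify (C), and show that the datum depends only on the chain $(R_k)$. Put $F_n=\Fract R_n$.

\subsection{Prime elements and valuations}
We use the following results of Goodearl and Yakimov.

\begin{theorem}[{\cite{GY1}; see \cite[Theorems 3.6, 3.8, Proposition 3.11]{GY2}}]\label{GY}
{\rm(a)} There are a unique coloring $\eta$ and unique homogeneous elements $y_1,\dots,y_N$ with the following properties. If $k\notin J$, then $y_k=x_k$. If $k\in J$, then $y_k=y_{p(k)}x_k-c_k$ with $c_k\in R_{k-1}$. For each $n$, the $y_j$ with $j$ terminal in $[1,n]$ are the homogeneous prime elements of $R_n$, up to scalars. Moreover, $J=\{k\mid\delta_k\ne0\}$.

{\rm(b)} We have $y_ky_j=\Om(\eb_k,\eb_j)y_jy_k$, and $y_1^{\pm1},\dots,y_n^{\pm1}$ generate a quantum torus $T_n$ of rank $n$ with $R_n\subseteq T_n\subseteq F_n$.

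{\rm(c)} The automorphisms of $R$ that rescale $x_1,\dots,x_N$ form a torus of rank $N-|J|$, and $R$ is a CGL extension for this torus. We call it the maximal torus.
\end{theorem}

Put $t_k=y_{p(k)}^{-1}y_k$, where $y_{-\infty}=1$, and $t^f=t_1^{f(1)}\cdots t_N^{f(N)}$. Then $y_k=t^{\eb_k}$, $t^ft^g=\Om(f,g)t^gt^f$, and $t_k$ has the weight of $x_k$. We write $h(f)$ for the eigenvalue of $h\in\HH$ on $t^f$.

Let $d_k=y_{p(k)}^{-1}c_k$ for $k\in J$, and $d_k=0$ otherwise. Since $t_ku=\sigma_k(u)t_k$ for $u\in T_{k-1}$,
\begin{equation}\label{dk}
x_k=t_k+d_k,\qquad \sigma_k(d_k)=\la_kd_k,\qquad \delta_k(u)=d_ku-\sigma_k(u)d_k,\quad\forall u\in R_{k-1}.
\end{equation}
The last two equations determine $d_k$ in $F_{k-1}$. Indeed, the difference $z$ of two solutions satisfies $zu=\sigma_k(u)z$ on $F_{k-1}$, and $u=z$ gives $(1-\la_k)z^2=0$. In particular, the $d_k$ and $t_k$ do not change if $\HH$ is replaced by the maximal torus.

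For $0\ne u\in T_N$, let $v_j(u)$ be the least exponent of $t_j$ in $u$, and let $\ini_j(u)$ be the sum of the terms with that exponent. Then $v_j$ extends to a valuation of $F_N$, and $\ini_j$ extends to an endomorphism of the group $F_N^*$ that commutes with $\HH$.

\begin{lemma}\label{val}
Let $\pi$ be terminal in $[1,n]$. Then $v_\pi\ge0$ on $R_n$, and $\{u\in R_n\mid v_\pi(u)\ge i\}=y_\pi^iR_n$ for all $i\ge0$.
\end{lemma}

\begin{proof}
We have $v_\pi(y_\pi)=1$, and $v_\pi(y_j)=0$ for the other $j\le n$. For $k\le n$ we have $p(k)\ne\pi$. The formula $x_k=y_{p(k)}^{-1}(y_k+c_k)$ therefore gives the first claim by induction. Let $u\in R_n$ and $v_\pi(u)\ge1$. Then $wu\in y_\pi R_n$ for some product $w$ of the $y_j$ with $j\le n$, $j\ne\pi$. Since $v_\pi(w)=0$, the prime $y_\pi$ does not divide $w$, so it divides $u$. Now iterate.
\end{proof}

\subsection{Polar parts}
\begin{lemma}\label{nondeg}
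If $t^f$ is fixed by $\HH$ and $\Om(e_j,f)=1$ for all $j$, then $f=0$.
\end{lemma}

\begin{proof}
Otherwise let $k$ be largest with $f(k)\ne0$. Then $1=h_k(f)=\Om(e_k,f)\la_k^{f(k)}=\la_k^{f(k)}$, which is impossible.
\end{proof}

The next proposition is the quantum form of an observation in \cite{Mi,LLM}.

\begin{proposition}\label{polar}
Let $k\in J$ and $\pi=p(k)$. There is exactly one $m_k\in\ZZ^{k-1}$ such that $m_k(\pi)=-1$, the monomial $t^{m_k}$ has the weight of $x_k$, and $\Om(e_j,m_k-e_k)=1$ for all $j<k$ with $j\ne\pi$. This vector satisfies {\rm(C)}, with $\la_k$ as in Definition {\rm A}, and $\ini_\pi(d_k)\sim t^{m_k}$.
\end{proposition}

\begin{proof}
By Lemma \ref{val}, either $v_\pi(d_k)=-1$ or $d_k\in R_{k-1}$. We have $d_k\ne0$ and $\delta_k(d_k^i)=(1-\la_k^i)d_k^{i+1}$, so the second case contradicts local nilpotence.

Let $t^m$ occur in $\ini_\pi(d_k)$. It has the weight of $x_k$. For $j<k$ with $j\ne\pi$, the element $d_ky_j-\sigma_k(y_j)d_k$ lies in $R_{k-1}$, so it has no terms of degree $-1$ in $t_\pi$. Hence $\Om(m,\eb_j)=\Om(e_k,\eb_j)$. These $\eb_j$ span the same lattice as the corresponding $e_j$. Thus $m$ has the three stated properties.

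Now let $m$ be any vector with these properties, and let $\theta=m-e_k$. For $j>k$ we have $\Om(e_j,\theta)=h_j(\theta)=1$. Also $\Om(e_k,\theta)=h_k(m)=\la_k$. Then $\Om(\theta,\theta)=1$ gives $\Om(e_\pi,\theta)=\la_k^{-1}$. This is (C). Uniqueness of $m$ follows from (C) and Lemma \ref{nondeg}, and so $\ini_\pi(d_k)$ has only one term.
\end{proof}

The triple $(\eta,(m_k),\lab)$ is \emph{the datum of} $R$. We call $R$ \emph{normalized} if $\ini_{p(k)}(d_k)=t^{m_k}$ for all $k\in J$. Rescaling $x_k$ rescales $d_k$ and leaves $t_1,\dots,t_{k-1}$ unchanged. So every CGL extension can be normalized by rescaling.

From now on $\HH$ is the maximal torus. The $\theta_k$ have weight zero and span a direct summand of $\ZZ^N$ of rank $|J|$. By Theorem \ref{GY}(c),
\begin{equation}\label{X}
\HH=\Hom(X,\kx),\qquad X=\ZZ^N\Big/\sum_{k\in J}\ZZ\theta_k.
\end{equation}
Since the $\theta_k$ are triangular, $\HH$ restricts onto the maximal torus of each $R_n$. Condition (C) also gives, for $k\in J$,
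\begin{equation}\label{ebar}
\Om(\eb_{p(k)},\theta_k)=\la_k^{-1},\qquad \Om(\eb_j,\theta_k)=1\quad\text{for }j\ne p(k).
\end{equation}
In particular, conjugation by $y_j$ is the action of an element of $\HH$ if $j$ is terminal in $[1,N]$.

\begin{example}
For quantum matrices, index the generators by pairs $(r,c)$ in lexicographic order. The colors are the diagonals \cite[Example 3.7]{GY2}. For $r,c\ge2$, Proposition \ref{polar} gives $m_{(r,c)}=e_{(r-1,c)}+e_{(r,c-1)}-e_{(r-1,c-1)}$.
\end{example}

\subsection{Dependence on the chain of subalgebras}
\begin{proposition}\label{chain}
Two CGL presentations of an algebra with the same chain $(R_k)$ have the same datum.
\end{proposition}

\begin{proof}
Mark the objects of the second presentation with primes. The units of $R_{k-1}$ are scalars. Comparing degrees and rescaling, we may therefore assume $x'_k=x_k+a_k$ with $a_k\in R_{k-1}$. Then $\sigma'_k=\sigma_k$ and $\delta'_k(u)=\delta_k(u)+a_ku-\sigma_k(u)a_k$. It follows that $\lab'=\lab$.

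Let $k\in J$, $\pi=p(k)$ and $y=y_\pi$. Conjugation by $y$ multiplies the homogeneous element $d_k\in T_{k-1}$ by $\Om(\eb_\pi,m_k)$. So \eqref{ebar} gives $\delta_k(y)=(\la_k-1)\sigma_k(y)d_k\sim c_k$. Hence $\delta'_k(y)\equiv\delta_k(y)\not\equiv0$ modulo $yR_{k-1}$, which forces $v_\pi(d'_k)<0$. Thus $k\in J'$, and $y$ divides the prime $y'_{p'(k)}$. So $y\sim y'_{p'(k)}$ and $p'(k)=\pi$. By symmetry the two colorings agree. We also get $c'_k\sim c_k$ modulo $y$.

Let bars denote images in $\Fract(R_{k-1}/yR_{k-1})$, and let $\ol F_j$ be the division ring generated by the image of $R_j$. By Lemma \ref{val}, passing to this quotient means setting $t_\pi=0$. So $\ol F_j$ is the quotient division ring of the quantum torus on the $\ol t_i$ with $i\le j$, $i\ne\pi$. For $j\ne\pi$ we have $\ol t{}'_j-\ol t_j\in\ol F_{j-1}$. A monomial in the $\ol t{}'_j$ therefore has the same leading exponent, in reverse lexicographic order, as the corresponding monomial in the $\ol t_j$. Since $\ol c_k$ and $\ol c{}'_k$ are proportional monomials with exponents $m_k+\eb_\pi$ and $m'_k+\eb_\pi$, we get $m_k=m'_k$.
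\end{proof}

\section{Locally nilpotent skew derivations and gradings}\label{sec-lnd}
In this section $R$ is a normalized CGL extension of length $n$, and $F=\Fract R$. The word terminal refers to $[1,n]$. We study the fractions that can serve as $d_{n+1}$.

\subsection{Symbols and lifts}
\begin{definition}
A \emph{symbol} for $R$ is a triple $(\pi,m,\la)$, where $\pi$ is terminal, $m\in\ZZ^n$ has $m(\pi)=-1$, and $\la\in\kx$ is not a root of unity, such that the character
\[
h:f\mapsto\Om(m,f)\,\la^{-f(\pi)}
\]
belongs to $\HH$. A \emph{lift} of the symbol is a homogeneous $d\in y_\pi^{-1}R$ with $\ini_\pi(d)=t^m$.
\end{definition}

If an element has the other properties of a lift, then one of its homogeneous components is a lift. By (C) and \eqref{X}, the condition $h\in\HH$ means
\begin{equation}\label{symbol}
\la_l^{\,m(l)-m(p(l))}=\la^{\,\theta_l(\pi)},\qquad\forall l\in J.
\end{equation}
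This is \eqref{Cprime} for a new index $k=n+1$. In particular, for $k\in J$ the triple $(p(k),m_k,\la_k)$ is a symbol for $R_{k-1}$. Its character acts as $\sigma_k$, and $d_k$ is a lift.

Fix a symbol. For any $0\ne d\in F$ with the weight of $t^m$, define an $h$-derivation and an automorphism of $F$ by
\[
\delta_d(u)=du-(h\cdot u)\,d,\qquad \tau_d(u)=h^{-1}\cdot(dud^{-1}).
\]
The automorphism $\tau_d$ commutes with $\HH$. We have $h(m)=\la$, and $y_jdy_j^{-1}=\Om(\eb_j,m)d$ for terminal $j$. Hence
\begin{equation}\label{tau}
\tau_d(d)=\la^{-1}d,\qquad \tau_d(y_\pi)=\la y_\pi,\qquad \tau_d(y_j)=y_j\quad(j\ne\pi\text{ terminal}).
\end{equation}
From the definitions,
\begin{equation}\label{delta}
\delta_d(u)=(\kappa-1)(h\cdot u)\,d\qquad\text{if }\tau_d(u)=\kappa u,\ \kappa\in\kx.
\end{equation}
Let $G_i=G_i(d)$ be the $\la^i$-eigenspace of $\tau_d$ in $F$. Then $G=\bigoplus_{i\in\ZZ}G_i$ is a graded subring of $F$ with $\HH$-stable components.

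\begin{lemma}\label{grading}
{\rm(a)} The kernel of $\delta_d^{\,r+1}$ in $F$ is $G_0\oplus\cdots\oplus G_r$, for all $r\ge0$.

{\rm(b)} If $d$ is a lift, then $\ini_\pi(\tau_d(u))=\la^{v_\pi(u)}\ini_\pi(u)$ for all $u\in F^*$. In particular, $v_\pi=i$ on $G_i\setminus\{0\}$.
\end{lemma}

\begin{proof}
(a) The kernel of $\delta_d$ is $G_0$. By \eqref{tau} and \eqref{delta}, $\delta_d$ maps $G_i$ bijectively onto $G_{i-1}$ for $i\ne0$. Use induction on $r$.

(b) We have $\ini_\pi(\tau_d(u))=\tau_{t^m}(\ini_\pi(u))$ and $\tau_{t^m}(t^f)=\la^{f(\pi)}t^f$.
\end{proof}

\begin{lemma}\label{stable}
Let $d\in y_\pi^{-1}R$ be homogeneous, and suppose that $t^m$ has coefficient $1$ in $d$. The following are equivalent: {\rm(i)} $d$ is a lift; {\rm(ii)} $\delta_d(R)\subseteq R$; {\rm(iii)} $v_\pi\ge0$ on $\delta_d(R)$.
\end{lemma}

\begin{proof}
Since $\delta_d(R)\subseteq y_\pi^{-1}R$, Lemma \ref{val} shows that (ii) and (iii) are equivalent. We have $t^mt^f=h(f)t^ft^m$ when $f(\pi)=0$, so (i) implies (iii).

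Assume (iii), and let $t^f$ occur in $\ini_\pi(d)$. Applying (iii) to $\delta_d(y_j)$ gives $\Om(\eb_j,f-m)=1$ for all $j\ne\pi$. By \eqref{X}, $f-m$ is an integer combination of the $\theta_l$. No $p(l)$ equals $\pi$, so \eqref{ebar} gives $f=m$.
\end{proof}

We call a lift $d$ \emph{nilpotent} if $\delta_d$ is locally nilpotent on $R$. By Lemma \ref{grading}(a) this means $R\subseteq G_{\ge0}$. It is therefore enough to check it on generators.

\subsection{Comparison of two nilpotent lifts}
The next lemma is the main tool of the paper. Its proof passes to an extreme homogeneous part of a locally nilpotent derivation, a standard device in the commutative theory \cite{Fr}.

\begin{lemma}\label{key}
Let $d$ and $d'$ be nilpotent lifts of symbols $(\pi,m,\la)$ and $(\pi',m',\la')$. Put $\epsilon=1$ if $\pi=\pi'$, and $\epsilon=0$ otherwise. Then $d'\in G(d)$. If $r$ is the highest or the lowest degree of a nonzero component of $d'$, then
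\[
\kappa:=\la^{\,m'(\pi)-r}\,(\la')^{\,m(\pi')+\epsilon}
\]
is a power of $\la'$ with nonnegative exponent.
\end{lemma}

\begin{proof}
We have $R\subseteq G$ and $y_{\pi'}\in G_\epsilon$, so $d'\in G$. Let $z\in G_r$ be its component of degree $r$. It has the weight of $t^{m'}$, so $\delta_z$ and $\tau_z$ are defined with respect to the second symbol. Put $c=y_\pi d\in R\cap G_0$. Because $r$ is extreme, $\delta_z^{\,i}(c)$ is the component of degree $ir$ of $\delta_{d'}^{\,i}(c)$. So $\delta_z^{\,i}(c)=0$ for large $i$.

The equation $\tau_d(z)=\la^rz$ reads $dz=\la^rh(m')zd$. Since $h(m')h'(m)=\la^{-m'(\pi)}(\la')^{-m(\pi')}$, we obtain
\[
\tau_z(d)=\la^{-r}h(m')^{-1}h'(m)^{-1}d=\la^{\,m'(\pi)-r}(\la')^{\,m(\pi')}d.
\]
By \eqref{tau}, $\tau_z(y_\pi)=(\la')^\epsilon y_\pi$ and $\tau_z(z)=(\la')^{-1}z$. Hence $\tau_z(cz^i)=\kappa(\la')^{-i}cz^i$. If $\kappa\ne(\la')^i$ for all $i\ge0$, then \eqref{delta} gives $\delta_z^{\,i}(c)\sim cz^i\ne0$ for all $i$. This is a contradiction.
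\end{proof}

\begin{corollary}\label{unique}
A symbol has at most one nilpotent lift.
\end{corollary}

\begin{proof}
Let $d$ and $d'$ be two of them. In Lemma \ref{key} we have $\kappa=\la^{-1-r}$, so $r\le-1$. Thus $d'-d\in G_{\le-1}$. On the other hand, $d'-d\in R\subseteq G_{\ge0}$ by Lemma \ref{val}.
\end{proof}

\begin{lemma}\label{power}
Let $d$ be a nilpotent lift of $(\pi,m,\la)$. Let $(\pi,\wt m,\la^k)$ be a symbol with $k\ge1$ and
\[
\wt m+\eb_\pi=k(m+\eb_\pi)+\sum_jg_j\eb_j,\qquad g_j\ge0,
\]
where $j$ runs over the terminal indices other than $\pi$. Then this symbol has a nilpotent lift $\wt d\sim y_\pi^{-1}(y_\pi d)^k\prod_jy_j^{g_j}$, and $\tau_{\wt d}=\tau_d^{\,k}$.
\end{lemma}

\begin{proof}
A suitable scalar multiple $\wt d$ of this product is a lift. Conjugation by a terminal $y_j$ lies in $\HH$, so $\tau_{\wt d}=h_0\tau_d^{\,k}$ for some $h_0\in\HH$. Evaluate both sides on $t^f$ and apply Lemma \ref{grading}(b). This gives $h_0(f)=1$ for all $f$. Hence $G_i(d)\subseteq G_i(\wt d)$, and $\wt d$ is nilpotent.
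\end{proof}

\section{Existence of lifts and the classification}\label{sec-main}
In this section we determine the symbols that have nilpotent lifts and deduce Main Theorem II. Let $R$ be a normalized CGL extension of length $n\ge1$, and put $A=R_{n-1}$ and $x=x_n$.

\subsection{Statement of the result}
Call a symbol $\xi=(\pi,m,\la)$ \emph{positive} if the inequalities (P) with $k=n+1$ hold when we set $p(n+1)=\pi$ and $m_{n+1}=m$.

\begin{theorem}\label{lift}
The datum of $R$ satisfies {\rm(P)}. For a symbol $\xi$ for $R$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\xi$ has a nilpotent lift;
\item[(ii)] $\xi$ has a lift;
\item[(iii)] $\xi$ is positive.
\end{enumerate}
\end{theorem}

We argue by induction on $n$. For $k\in J$, the symbol $(p(k),m_k,\la_k)$ for $R_{k-1}$ has the lift $d_k$. It is positive by induction, so $R$ satisfies (P). Since (i) implies (ii), two implications remain.

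\subsection{Reduction of symbols}
Write $m=m^-+m(n)e_n$ with $m^-\in\ZZ^{n-1}$.

\begin{lemma}\label{reduce}
{\rm(a)} Let $\pi<n$. Then $\xi'=(\pi,m^-,\la)$ is a symbol for $A$. The symbol $\xi$ is positive if and only if $\xi'$ is positive and $m(n)\ge0$.

{\rm(b)} Let $\pi=n$. Then
\begin{equation}\label{form}
m=-\eb_n+\nu\,\eb_{p(n)}+\sum_jg_j\eb_j
\end{equation}
for integers $\nu$ and $g_j$, where $j$ runs over the terminal indices less than $n$. If $n\in J$, then $\la=\la_n^\nu$, and every vector \eqref{form} with $\nu\ne0$ defines a symbol. If $n\notin J$ or $\nu>0$, then $\xi$ is positive if and only if all $g_j\ge0$.

{\rm(c)} Let $\pi=n\in J$ and $\nu<0$. Then $\xi'=(p(n),\,m^-+\nu m_n,\,\la)$ is a symbol for $A$. The symbol $\xi$ is positive if and only if $\xi'$ is positive and all $g_j\ge0$. This is also equivalent to $g_j\ge|\nu|W_j$ for all $j$, where the integers $W_j\ge0$ depend only on $R$.
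\end{lemma}

\begin{proof}
(a) The equations \eqref{symbol} with $l<n$ involve only $m^-$. The only inequality for $\xi$ that involves the last coordinate is $m(n)\ge0$. The others are the inequalities for $\xi'$.

(b) For $l<n$, equation \eqref{symbol} says $m(l)=m(p(l))$. This gives \eqref{form}. For $l=n$ it says $\la=\la_n^\nu$. The inequalities for $\xi$ with $l=n+1$ are $g_j\ge0$, and there are no others if $n\notin J$. If $n\in J$, the others are
\begin{equation}\label{ineq}
g_j+\nu S\ge0.
\end{equation}
Here $S\ge0$ runs over the left sides of (P) with $k=n$, taken at the coordinates of color $\eta(j)$. For $\nu>0$ these follow from $g_j\ge0$.

(c) The vector $m^-$ is constant on each color. So the equations \eqref{symbol} for $\xi'$ are the $\nu$-th powers of the equations \eqref{Cprime} with $k=n$. By \eqref{nu}, the coefficient of $m_i$ in the inequalities for both $\xi$ and $\xi'$ is the exponent of $\la$ as a power of $\la_i$. Hence the inequalities for $\xi'$ are exactly those for $\xi$ with $l\le n$. For the last claim, let $W_j$ be the largest $S$ in \eqref{ineq}.
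\end{proof}

\subsection{Symbols with lifts are positive}
Let $d$ be a lift of $\xi$, and write $c=y_\pi d=\sum_iu_ix^i$ with $u_i\in A$. Let a bar denote the substitution $t_\pi=0$. It is a homomorphism on the subring of $T_n$ where $v_\pi\ge0$, and $\ol c\sim t^{m+\eb_\pi}$.

Suppose $\pi<n$. Then $v_\pi(d_n)\ge0$ and $\ol c=\sum_i\ol u_i(t_n+\ol d_n)^i$. Let $\mu$ be largest with $\ol u_\mu\ne0$. Comparing the top terms in $t_n$ gives $m(n)=\mu\ge0$ and $\ol u_\mu\sim t^{m^-+\eb_\pi}$. So $\xi'$ has a lift, obtained from $y_\pi^{-1}u_\mu$. By induction and Lemma \ref{reduce}(a), $\xi$ is positive.

Suppose $\pi=n$. Then
\begin{equation}\label{cbar}
y_{p(n)}^{\,\nu}\prod_jy_j^{g_j}\ \sim\ \ol c=\sum_{i=0}^Mu_id_n^{\,i}.
\end{equation}
For terminal $j<n$ we have $v_j\ge0$ on $A$ and on $d_n$, so $g_j\ge0$. It remains to treat the case $n\in J$, $\nu<0$.

Put $v=v_{p(n)}$. Among all expressions \eqref{cbar} of $\ol c$ with $u_i\in A$, choose one with $M$ minimal. Since $v(\ol c)=\nu<0$, we have $M\ge1$. If $v(u_M)>0$, then $u_Md_n\in A$ by Lemma \ref{val}, contrary to minimality. So $v(u_M)=0$, and the last summand has strictly smaller valuation than the others. Thus $M=-\nu$ and
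\[
\ini_{p(n)}(u_M)\sim t^{\,m+\eb_n+\nu m_n}=t^{\,(m^-+\nu m_n)+\eb_{p(n)}}.
\]
Hence $\xi'$ has a lift. By induction and Lemma \ref{reduce}(c), $\xi$ is positive. This proves that (ii) implies (iii).

\subsection{Construction of nilpotent lifts}\label{construct}
Let $\xi$ be positive. We distinguish four cases.

\medskip
\noindent\textbf{Case 1:} $\pi=n$, \emph{and either $n\notin J$ or $\nu>0$.} Take $d=t^m$. It lies in $y_n^{-1}R$ by Lemma \ref{reduce}(b). We have $t^f\in G_{f(n)}$, and $R$ consists of polynomials in $t_n$ over $T_{n-1}$. So $d$ is a nilpotent lift.

\medskip
\noindent\textbf{Case 2:} $\pi<n$. Let $\mu=m(n)\ge0$, let $d'$ be the nilpotent lift of $\xi'$, and put $\wt d=d't_n^\mu$. On $F_{n-1}$ we have $h=h'\sigma_n^\mu$. Also $t_n\wt d=\Om(e_n,m)\wt d\,t_n$. Therefore
\begin{equation}\label{dtilde}
\delta_{\wt d}(u)=\delta_{d'}(\sigma_n^\mu(u))\,t_n^\mu\quad(u\in F_{n-1}),\qquad \delta_{\wt d}(t_n)=0.
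\end{equation}
So $\delta_{\wt d}$ preserves $A[t_n^{\pm1}]$ and is locally nilpotent on it. If $n\notin J$, then $\wt d$ is a nilpotent lift.

Let $n\in J$. Let $r_-\le r_+$ be the extreme degrees of $d'$ in the grading $G(d_n)$. Apply Lemma \ref{key} to the lifts $d_n$ and $d'$ for $A$, noting that $\pi\ne p(n)$. By \eqref{symbol} with $l=n$,
\[
\kappa=\la_n^{\,m(p(n))-r_\pm}\la^{\,m_n(\pi)}=\la_n^{\,\mu-r_\pm}.
\]
Thus $\la_n^{\mu-r_-}$ and $\la_n^{\mu-r_+}$ are both nonnegative powers of $\la$. As $\la_n$ is not a root of unity, the two exponents cannot have strictly opposite signs. Hence
\[
r_-\ge\mu\qquad\text{or}\qquad r_+\le\mu.
\]

\emph{Case 2a: $r_-\ge\mu$.} Lemmas \ref{grading}(b) and \ref{val} give $y_\pi d'\in Ay_{p(n)}^\mu$. Since $y_{p(n)}^\mu t_n^\mu\sim y_n^\mu$, the element $d=\wt d$ lies in $y_\pi^{-1}R$ and is a lift. By \eqref{tau} and \eqref{dtilde}, $G_{\ge0}(d)$ contains $A$, $t_n$ and $y_{p(n)}^{-1}$. So it contains $x$, and $d$ is nilpotent.

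\emph{Case 2b: $r_+\le\mu$.} By Lemma \ref{grading}(a), $\delta_n^{\mu+1}(y_\pi d')=0$. We use Cauchon's isomorphism \cite[\S2]{Ca}. Since $\delta_n$ is locally nilpotent and $\sigma_n\delta_n=\la_n\delta_n\sigma_n$, the powers of $x$ form an Ore set, and there is an algebra isomorphism $\Theta:A[t_n^{\pm1}]\to R[x^{-1}]$ with $\Theta(t_n)=x$ and
\begin{equation}\label{Theta}
\Theta(u)=\sum_{i\ge0}\frac{\delta_n^i\sigma_n^{-i}(u)}{(1-\la_n)(1-\la_n^2)\cdots(1-\la_n^i)}\,x^{-i},\qquad u\in A.
\end{equation}
It commutes with $\HH$, fixes $y_\pi$, and extends to an automorphism of $F_n$. Put $d=\Theta(\wt d)$. Then $d$ is homogeneous, and $y_\pi d=\Theta(y_\pi d')x^\mu\in R$. The top term of $d$ in $t_n$ is $d't_n^\mu$, so $t^m$ has coefficient $1$ in $d$.

The map $\delta_d=\Theta\,\delta_{\wt d}\,\Theta^{-1}$ preserves $R[x^{-1}]$ and is locally nilpotent on it. Since $v_\pi(x)=0$, we have $v_\pi\ge0$ on $R[x^{-1}]$. By Lemma \ref{stable}, $d$ is a lift, and it is nilpotent.

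\medskip
\noindent\textbf{Case 3:} $\pi=n\in J$ \emph{and} $\nu=-1$. Now $\la=\la_n^{-1}$, and $\xi'$ has exponent $m'=m-\theta_n$. Let $d'$ be its nilpotent lift, and put $y=y_{p(n)}$. We look for a lift of the form
\[
d=t^m+\gamma d',\qquad\gamma\in\kx.
\]
(A Poisson recursion of this shape occurs in \cite{Mi}.) This element is homogeneous, and $\ini_n(d)=t^m$. From $y_n=yx-c_n$ we get
\begin{equation}\label{case3}
dy_n=\gamma(d'y)x+w,\qquad w=t^my_n-\gamma d'c_n.
\end{equation}
Both $t^my_n\sim y^{-1}\prod_jy_j^{g_j}$ and $d'c_n$ lie in $y^{-1}A$. Moreover, $\ini_{p(n)}(d'c_n)=t^{m'}yt^{m_n}\sim t^my_n$. Choose $\gamma$ so that these polar parts cancel in $w$. Then $w\in A$ by Lemma \ref{val}. So $dy_n\in R$, and $d$ is a lift.

By (C), $h(f)=\Om(m,f)=h'(f)$ for $f\in\ZZ^{n-1}$. Hence $\delta_{t^m}$ vanishes on $F_{n-1}$, and $\delta_d=\gamma\delta_{d'}$ there. In particular, $\delta_d$ is locally nilpotent on $A$. The element $\delta_d(x)$ lies in $R$ by Lemma \ref{stable}. It has degree at most $1$ in $t_n$, and its coefficient of $t_n$ is
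\[
\gamma\bigl(1-h(e_n)\Om(e_n,m')\bigr)d'=\gamma\,(1-\la^{-1}\la_n^{-1})\,d'=0.
\]
So $\delta_d(x)\in A$, and $d$ is nilpotent.

\medskip
\noindent\textbf{Case 4:} $\pi=n\in J$ \emph{and} $\nu\le-2$. Let $m^\circ=-\eb_n-\eb_{p(n)}+\sum_jW_j\eb_j$. By Lemma \ref{reduce}, $(n,m^\circ,\la_n^{-1})$ is a positive symbol. It has a nilpotent lift by Case 3. Since
\[
m+\eb_n=|\nu|(m^\circ+\eb_n)+\sum_j(g_j-|\nu|W_j)\,\eb_j,
\]
Lemma \ref{power} gives a nilpotent lift of $\xi$. This completes the proof of Theorem \ref{lift}.\qed

\subsection{Proof of Main Theorem II}
Part (a) follows from Proposition \ref{polar} and Theorem \ref{lift}.

(b) Fix an admissible datum of length $N$. Let $T_N$ be the quantum torus of $\lab$, and let the torus \eqref{X} act on it. By induction, the truncated datum belongs to a normalized CGL extension $A\subseteq T_{N-1}$. By (C), conjugation by $t_N$ acts on $A$ as an element $\sigma_N$ of its maximal torus. If $N\notin J$, let $d=0$. If $N\in J$, then $(p(N),m_N,\la_N)$ is a positive symbol for $A$, and we let $d$ be its nilpotent lift.

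Put $x_N=t_N+d$. Its powers are linearly independent over $T_{N-1}$. So $A$ and $x_N$ generate an Ore extension $R=A[x_N;\sigma_N,\delta_N]$, where $\delta_N(u)=du-\sigma_N(u)d$ is locally nilpotent. The torus \eqref{X} acts on $R$, and the $x_k$ are eigenvectors.

The elements $h_k$ with $k<N$, and the character $\sigma_N$, extend to elements of this torus. If $N\in J$, the extension $h_N$ of $\sigma_N$ has $h_N(e_N)=\Om(e_N,m_N)=\la_N$. If $N\notin J$, we may take $h_N(e_N)$ to be any non-root of unity. Thus $R$ is a CGL extension. The uniqueness in \eqref{dk} gives $d_N=d$. The pole and the polar part of $d$ then show that $R$ is normalized and has the given datum.

(c) Clearly (ii) implies (iii), and (iii) implies (i) by Proposition \ref{chain}. Assume (i). Normalize both algebras and identify their quantum tori by $t_k=t'_k$. If $x_j=x'_j$ for all $j<k$, then $d_k$ and $d'_k$ are both zero or are nilpotent lifts of the same symbol. By Corollary \ref{unique} they are equal, so $x_k=x'_k$. This proves (ii).\qed

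\begin{example}
Suppose that there is a single color and $N\ge2$. Then (P) is empty, and \eqref{Cprime} says that
\[
m_k=-e_{k-1}+(\nu_k-1)(e_1+\cdots+e_{k-2}),\qquad\la_k=\la_{k-1}^{\nu_k}\qquad(k\ge3).
\]
These CGL extensions are therefore classified by a non-root of unity $\la_2$ and arbitrary nonzero integers $\nu_3,\dots,\nu_N$. By Main Theorem III, the symmetric ones are those with all $\nu_k=1$.
\end{example}

\begin{example}
Take the word $baaa$ with $m_3=ge_1-e_2$ and $m_4=g'e_1-2e_2-e_3$. Then $\nu_4=-1$, and (P) says $g'\ge g\ge0$. Here $c_3\sim x_1^g$ and $c_4\sim x_1^{g'-g}x_3$. So (P) is stronger than its special case $m_k(j)\ge0$ for $\eta(j)\ne\eta(k)$.
\end{example}

\section{Symmetric CGL extensions and Cartan matrices}\label{sec-sym}
In this section we prove Main Theorem III and compare the symmetric algebras with quantum Schubert cell algebras.

\subsection{The data of symmetric CGL extensions}
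\begin{proposition}\label{symm}
A CGL extension is symmetric if and only if $m_k(j)=0$ for all $k\in J$ and $j<p(k)$.
\end{proposition}

\begin{proof}
Let $R$ be symmetric and $k\in J$. The elements $x_{p(k)},\dots,x_k$ generate a CGL extension whose coloring is the restriction of $\eta$ \cite[Corollary 5.7]{GY2}. Let $m$ be the vector attached to its last generator, extended by zeros. It has the weight of $x_k$, and $\Om(e_j,m-e_k)=1$ for $p(k)<j<k$. For $j<p(k)$ we have $\Om(e_j,m-e_k)=h_j^*(m-e_k)=1$. So $m=m_k$ by Proposition \ref{polar}.

Conversely, let $R$ be normalized, and let each $\theta_k$ be supported in $[p(k),k]$. Fix $j$, and put $h_j^*(e_l)=\la_{jl}$ for $l>j$. For $l=j,j-1,\dots,1$ in turn, define $h_j^*(e_l)$ by the equation $h_j^*(\theta_{s(l)})=1$ if $s(l)\ne+\infty$, and as any non-root of unity otherwise. By (C), $h_j^*(\theta_k)=1$ also when $p(k)>j$, so $h_j^*\in\HH$. If $s(j)\ne+\infty$, then $h_j^*(e_j)=\Om(e_j,\theta_{s(j)})=\la_{s(j)}^{-1}$. So $h_j^*$ has the required properties.

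Let $\Lambda$ be the set of nonzero combinations of the $\theta_l$ with nonnegative integer coefficients, and let $S$ be the span of the $t^f$ with $f\in\Lambda$. We claim that $d_k\in t^{m_k}(\KK+S)$ for $k\in J$. By Corollary \ref{unique}, $d_k$ is produced by \S\ref{construct}: one starts from the lift $t_{p(k)}^{-1}$ for $R_{p(k)}$ and applies Case 2 for $p(k)<n<k$. Each step replaces $d'$ by $d't_n^\mu$ or by a linear combination of the $\delta_n^i(d')x_n^{\mu-i}$ with $0\le i\le\mu$. By induction, $d_n$ and $x_n$ lie in $t_n(\KK+S)$, and the claim follows.

Consequently the ordered monomials satisfy $x^f\in t^f(1+S)$, and
\[
\delta_k(x_j)=x_kx_j-\la_{kj}x_jx_k\in t_jt_kS.
\]
By triangularity, each $x^f$ occurring in $\delta_k(x_j)$ has $f=e_j+e_k+\sum_ln_l\theta_l$, with $n_l\ge0$ not all zero. Since $f\in\ZZ^{k-1}$, only indices $l\le k$ occur. Let $i$ be the least $p(l)$ with $n_l>0$. Then $i<k$, and $\sum_ln_l\theta_l$ vanishes below $i$ and is negative at $i$. As $f\ge0$, we get $i=j$ and $f(j)=0$. So $f$ is supported in $[j+1,k-1]$.
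\end{proof}

\subsection{Proof of Main Theorem III}
Twisting $R$ by a $2$-cocycle $\chi$ on $X$ gives a CGL extension in which \eqref{dk} holds with the same $t_k$ and $d_k$. The only change in the datum is that $\Om(f,g)$ is multiplied by $\chi(f,g)/\chi(g,f)$. This ratio is an arbitrary alternating bicharacter of $X$, and the $e_i$ with $i\notin J$ form a basis of $X$. So twisting keeps the $\la_k$, $k\in J$, and changes $(\la_{ij})_{i,j\notin J}$ arbitrarily.

It remains to solve (P) and \eqref{Cprime} for vectors as in Proposition \ref{symm}. All $\nu_k$ equal $1$, so (P) says that $m_k(j)\ge0$ for $p(k)<j<k$. Equation \eqref{Cprime} is trivial for $l<p(k)$. For $l=p(k)$ it says that $\la_k=q_{\eta(k)}$ depends only on the color. The remaining equations are
\begin{align}
m_k(l)&=m_k(p(l))&&\text{if }p(k)<p(l)<l<k,\label{nested}\\
q_{\eta(l)}^{\,m_k(l)}&=q_{\eta(k)}^{\,m_l(p(k))}&&\text{if }p(l)<p(k)<l<k.\label{crossing}
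\end{align}

Fix letters $a\ne b$. Delete all other letters from the word, and split what is left into maximal runs of equal letters. Call a run interior if it is neither the first nor the last. An interior run of $b$'s consists of the indices of color $b$ between $p(k)$ and $k$, for a unique $k$ of color $a$. Equation \eqref{nested} says that $m_k$ takes a constant value on this run. Equation \eqref{crossing} says that the values $\mu$ and $\mu'$ on adjacent interior runs of $b$'s and $a$'s satisfy $q_b^{\mu}=q_a^{\mu'}$.

Since $q_a$ and $q_b$ are not roots of unity, all interior runs of $b$'s have the same value $-c_{ba}$, and all interior runs of $a$'s have the same value $-c_{ab}$. An interior run of $b$'s exists exactly when $aba$ is a subword. The only condition left is $q_a^{c_{ab}}=q_b^{c_{ba}}$, when both kinds of interior runs exist.\qed

\subsection{Quantum Schubert cell algebras}
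Let $C$ be the matrix with diagonal entries $2$ whose $(a,b)$ entry is $c_{ab}$ if both $c_{ab}$ and $c_{ba}$ are defined, and $0$ otherwise. In $\kx\otimes_\ZZ\mathbb Q$, written additively, the classes $[q_a]$ are nonzero and $c_{ab}[q_a]=c_{ba}[q_b]$. So $C$ is a generalized Cartan matrix. On each connected component of its diagram, the $[q_a]$ are positive rational multiples of one another. Hence $C$ is symmetrizable.

\begin{remark}\label{parameters}
This answers \cite[Remark 8.8(b)]{GY2}. The parameters that survive twisting are exactly the $q_a$. Within a component of $C$ they are powers of one scalar, up to roots of unity. Different components have independent parameters, even when their letters interact through nested subwords such as $abba$. The multiparameter quantized Weyl algebras are examples of this.
\end{remark}

Let $(c_{ab})$ be any symmetrizable generalized Cartan matrix, with simple roots $\alpha_a$ and an integral invariant form $(\,,)$. Let $w=s_{a_1}\cdots s_{a_N}$ be a reduced expression in its Weyl group, and put $\beta_k=s_{a_1}\cdots s_{a_{k-1}}\alpha_{a_k}$. Suppose that $\operatorname{char}\KK=0$ and that $q\in\KK$ is transcendental over $\mathbb Q$. The quantum Schubert cell algebra $U_q^-[w]$ is then a symmetric CGL extension with coloring $a_1\cdots a_N$ and weights $-\beta_k$. Its scalars are $\la_k=q^{-(\beta_k,\beta_k)}$ and $\la_{kj}=q^{-(\beta_k,\beta_j)}$ for $j<k$. See \cite[Lemma 9.1, Theorem 9.5]{GY2} in finite type and, up to the convention $q\leftrightarrow q^{-1}$, \cite{GY3} in general.

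The integers that Main Theorem III attaches to $U_q^-[w]$ are the given $c_{ab}$. To see this, let $\theta=-e_{p(k)}-e_k-\sum_{p(k)<j<k}c_{a_ja_k}e_j$. Induction on $j$ gives
\[
\sum_{l\le j}\theta(l)\beta_l=s_{a_1}\cdots s_{a_j}\alpha_{a_k},\qquad p(k)\le j<k.
\]
So $\theta$ has weight zero, and $\Om(e_j,\theta)=1$ for $j<p(k)$. For $p(k)<j<k$ we get $\Om(e_j,\theta)=q^{-(\alpha_{a_j},\,\alpha_{a_k}+s_{a_j}\alpha_{a_k})}=1$. By Proposition \ref{polar}, $\theta=\theta_k$.

\begin{corollary}\label{Lie}
Let $R$ be a symmetric CGL extension.

{\rm(a)} Whenever \cite[Theorem 8.2]{GY2} applies to $R$, the principal part of its initial exchange matrix equals that of a quantum Schubert cell algebra of symmetrizable Kac--Moody type.

{\rm(b)} Suppose that all the integers $c_{ab}$ of $R$ extend to a symmetrizable generalized Cartan matrix, and that $q_a=q^{-(\alpha_a,\alpha_a)}$, with $\KK$ and $q$ as above. Then $R$ is obtained from a twist of some $U_q^-[w]$ by setting certain central generators equal to $1$.
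\end{corollary}

\begin{proof}
Use the matrix $C$ in (a), and the given extension in (b). Insert a new letter $*$ between every two consecutive letters of the word, using each new letter once. Enlarge the Cartan matrix, keeping it symmetrizable, so that $c_{a*}c_{*a}\ge4$ for all old $a$ and new $*$. No braid move or cancellation applies to the new word. So it is a reduced word for some $w$, by Tits' theorem \cite[Theorem 3.3.1]{BB}.

(a) By \cite[Theorem 8.2(a), Proposition 5.8]{GY2}, the column $(b_{jl})_j$ of the exchange matrix has the following properties. The vector $f=\sum_jb_{jl}\eb_j$ has weight zero, $\Om(f,\eb_j)=1$ for $j\ne l$, and $\Om(f,\eb_l)=\la_{s(l)}^{-1}$. By \eqref{X} and \eqref{ebar}, $f=-\theta_{s(l)}$. So, as in the Poisson case \cite{LM}, the principal part has entries
\[
b_{jl}=\theta_{s(l)}(s(j))-\theta_{s(l)}(j).
\]
If $\eta(j)\ne\eta(l)$, this vanishes unless the intervals $[j,s(j)]$ and $[l,s(l)]$ cross. In that case it is an entry of $C$, up to a sign determined by the word. The entries with $\eta(j)=\eta(l)$ depend only on the word. Thus the principal part depends only on the word and $C$, and inserting the new letters does not change it.

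(b) Let $R$ be normalized. Let $\wt R$ be the normalized twist of $U_q^-[w]$ whose free parameters $\la_{ij}$ agree with those of $R$ on old indices and equal $1$ otherwise. By (C), the new generators $x_*=t_*$ are central. Setting $t_*=1$ maps the quantum torus of $\wt R$ onto that of $R$. By induction it maps each $\wt d_k$ to a nilpotent lift of the symbol of $d_k$, hence to $d_k$. So it maps ordered monomials in the generators to ordered monomials, and induces an isomorphism $\wt R/(x_*-1)\cong R$.
\end{proof}

\section{Integral forms and deformations}\label{sec-def}
In this section we prove Main Theorem IV. Its first part removes the denominators in \eqref{Theta}, which allows us to put CGL extensions into families.

\subsection{Integrality}
\begin{theorem}\label{integral}
Let $R$ be a normalized CGL extension, and let $D\subseteq\KK$ be a subring containing all $\la_{kj}^{\pm1}$. Then $R_D=\bigoplus_fDx^f$ is a subring of $R$, and all $d_k$ are Laurent polynomials in the $t_j$ with coefficients in $D$.
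\end{theorem}

\begin{proof}
Let $n$ be the length of $R$. Embed $F_n$ in the ring of iterated skew Laurent series
\[
\KK((t_1^{-1}))((t_2^{-1};\sigma_2))\cdots((t_n^{-1};\sigma_n)).
\]
Call an element \emph{monic} if its leading coefficient is in $D^*$. Let $\OO$ be the smallest subring of $F_n$ that contains $D$ and the $t_j$, and contains the inverses of its monic elements. The series of every element of $\OO$ has coefficients in $D$.

Call a nilpotent lift $d$ \emph{integral} if it is a unit of $\OO$ and $R_D$ lies in the subring
\[
\OO(d)=\bigoplus_i\bigl(\OO\cap G_i(d)\bigr).
\]
We prove by induction on $n$ that the nilpotent lift of every positive symbol with $\la\in D^*$ is integral. For $k\in J$ we have $\la_k=\Om(e_k,\theta_k)\in D^*$. So the induction hypothesis gives $d_1,\dots,d_n\in\OO$. Then $x^f\in\OO$, and its leading term is $t^f$. Hence $R_D=R\cap\OO$, which proves the theorem for $R$.

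To complete the induction, we go through the cases of \S\ref{construct}. Case 1 is clear. Case 4 follows from Case 3 by Lemma \ref{power}, where the normalizing scalar lies in $D^*$.

In Case 2, $\wt d$ is a unit of $\OO$. The automorphism $\tau_{\wt d}$ fixes $t_n$ and agrees with $\tau_{d'}$ on $F_{n-1}$. So $\OO(\wt d)$ contains $A_D$, $t_n^{\pm1}$ and $y_{p(n)}^{\pm1}$, and hence $x$. This settles the cases in which $d=\wt d$.

In Case 2b, take $u\in A_D$ and split it into its components $u_r\in\OO\cap G_r(d_n)$. By \eqref{delta}, the contribution of $u_r$ to the $i$-th term of \eqref{Theta} is $\binom{r}{i}_{\la_n}u_rd_n^{\,i}x^{-i}$, up to a sign and a power of $\la_n$. The Gaussian binomial coefficient lies in $D$, so $\Theta(A_D[t_n^{\pm1}])\subseteq\OO$. The automorphism $\Theta$ preserves leading terms. This gives $\Theta(\OO)\subseteq\OO$. By successive subtraction of leading terms it also gives $R_D\subseteq\Theta(A_D[t_n^{\pm1}])$. Since $\Theta$ maps $G_i(\wt d)$ onto $G_i(d)$, the lift $d=\Theta(\wt d)$ is integral.

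In Case 3 we have $\gamma\in D^*$, and $d$ has the leading term of $\gamma d'$. So $d$ is a unit of $\OO$. Recall that $\delta_d=\gamma\delta_{d'}$ on $F_{n-1}$. Hence $G_0(d')\subseteq G_0(d)$ and $y\in G_0(d)\oplus G_1(d)$. By \eqref{delta}, the component of $y$ in $G_1(d)$ is $\gamma yd'd^{-1}\in\OO$. Thus $y\in\OO(d)$, and
\[
A_D\subseteq\sum_{i\ge0}\bigl(\OO\cap G_0(d')\bigr)y^i\subseteq\OO(d).
\]
In \eqref{case3} we have $w\in A_D$, while $dy_n$ and $d'y$ are units of $\OO$ lying in $G_0(d)$. So $x\in\OO(d)$.
\end{proof}

\subsection{Deformations of enveloping algebras}
The question in \cite[\S1.2]{GY2} does not fix a notion of deformation. We use families that keep the torus action and the CGL structure.

\begin{definition}\label{def-def}
Let $R$ be a CGL extension with grading group $X$ as in \eqref{X}. We say that $R$ is an \emph{equivariant deformation} of $U(\mathfrak n)$ if there are an affine commutative $\KK$-domain $D$ and an iterated Ore extension of $D$-algebras $\mathcal R=D[x_1][x_2;\wt\sigma_2,\wt\delta_2]\cdots[x_N;\wt\sigma_N,\wt\delta_N]$ such that:
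\begin{enumerate}
\item[(i)] $\mathcal R$ is $X$-graded with $\deg x_k=e_k$, each $\wt\sigma_k$ is given by a character $\wt h_k:X\to D^*$, and each $\wt\delta_k$ is locally nilpotent;
\item[(ii)] at one $\KK$-point of $D$, the presentation specializes to that of $R$;
\item[(iii)] at another, it specializes to the presentation of $U(\mathfrak n)$ given by a basis $x_1,\dots,x_N$ of the nilpotent Lie algebra $\mathfrak n$.
\end{enumerate}
\end{definition}

\begin{proof}[Proof of Main Theorem IV]
Part (a) is Theorem \ref{integral}. For (b) we may assume that $R$ is normalized.

Suppose that $\phi$ is trivial on the torsion subgroup $\Gamma_{\rm tor}$. Let $D=\KK[\Gamma/\Gamma_{\rm tor}]$ and $L=\Fract D$. The class of $e_k\wedge\theta_k$ has infinite order, because $\phi$ maps it to $\la_k$. So $\eta$, $(m_k)$ and the tautological bicharacter form an admissible datum over $L$. Let $\wt R$ be its normalized CGL extension, and let $\mathcal R=\wt R_D$. By Theorem \ref{integral}, $\mathcal R$ satisfies (i).

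Each fiber of $\mathcal R$ embeds in the corresponding quantum torus, because $x^f$ has leading term $t^f$. At the point $\phi$, the $\wt d_k$ specialize inductively to nilpotent lifts. By Corollary \ref{unique}, that fiber is $R$. At the trivial character the torus is commutative. That fiber is a polynomial ring, the enveloping algebra of an abelian Lie algebra.

Conversely, let $\mathcal R$ be as in Definition \ref{def-def}, and let $\wt R$ be its fiber over $L=\Fract D$. For $k\in J$, the unit $\wt h_k(e_k)=\wt h_k(m_k)$ specializes to $\la_k$, so it is not a root of unity. For $k\notin J$, we may change $\wt h_k(e_k)$ freely without changing $\wt\sigma_k$. Thus $\wt R$ is a CGL extension for the torus $\Hom(X,L^*)$.

Mark its datum with tildes. Clearly $J\subseteq\wt J$. Each $\wt\theta_k$ has degree zero in $X$, so it is an integer combination of the $\theta_l$. Looking at its last nonzero coordinate gives $\wt J=J$. Specializing (C) gives
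\[
\Om(f,\wt\theta_k)=\la_k^{\,f(k)-f(\wt p(k))}.
\]
Take $f=\eb_j$, where $j$ is the terminal index of $R$ with the color of $k$. The left side is $1$ by \eqref{ebar}, so $\wt p(k)$ and $k$ have the same color in $R$. The two colorings have equally many colors, so they agree. Lemma \ref{nondeg} now gives $\wt\theta_k=\theta_k$.

Hence $\wt\Om$ defines a homomorphism $\wt\phi:\Gamma\to D^*$. It specializes to $\phi$ at the first point and to $1$ at the second. If $\zeta\in\wt\phi(\Gamma_{\rm tor})$, then $\KK[\zeta]$ is a field, so the second specialization is injective on it. Thus $\zeta=1$, and $\phi$ is trivial on $\Gamma_{\rm tor}$.

The image of $\phi$ is the group generated by the $\la_{kj}$, which gives the torsionfree case. The last assertion of the theorem is the following example.
\end{proof}

\begin{example}
Let $\operatorname{char}\KK\ne2$, and let $q\in\kx$ be a non-root of unity. Apply Main Theorem III to the word $abab$ with $c_{ab}=c_{ba}=-2$, $q_a=q^{-1}$ and $q_b=-q^{-1}$. With $\la_{21}=1$, the construction gives $d_3=x_1^{-1}x_2^2$, $d_4=x_2^{-1}x_3^2$, and the relations
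\begin{align*}
x_2x_1&=x_1x_2,& x_3x_1&=q\,x_1x_3+(1-q)\,x_2^2,\\
x_3x_2&=x_2x_3,& x_4x_2&=-q\,x_2x_4+(1+q)\,x_3^2,\\
x_4x_3&=x_3x_4,& x_4x_1&=q^2x_1x_4+(1-q^2)\,x_2x_3.
\end{align*}
In $\Gamma$ we have $2\,e_3\wedge\theta_3=\theta_4\wedge\theta_3=2\,e_4\wedge\theta_4$. So $e_3\wedge\theta_3-e_4\wedge\theta_4$ is a torsion element, and $\phi$ maps it to $q_a/q_b=-1$. This symmetric CGL extension is therefore not an equivariant deformation of the enveloping algebra of any nilpotent Lie algebra.
\end{example}

\end{document}
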